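# The sharp threshold for the hook length bias in Euler's partition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $h\ge2$ there is a least $N_h$ such that, for $n>N_h$, the partitions of $n$ into odd parts contain at least as many hooks of length $h$ as the partitions of $n$ into distinct parts. The known proof gives no bound on $N_h$, and data suggested $N_h\approx0.6h^2$. We prove that $N_h\le7200h^2$ for all $h$, and that $N_h=\gamma(h+\kappa)^2+O(1)$ with explicit constants $\gamma\approx0.7594$ and $\kappa\approx0.950$. We also find a second threshold, at $n\sim(\pi h)^{4/3}/3$, below which the bias alternates with the parity of $n$. The proofs rest on identities that turn hook counts into counts of the rooted partitions of Chen and Ji.

## 1. Introduction

Call a partition *odd* if its parts are odd, and *distinct* if its parts are distinct. By Euler's theorem, both classes contain the same number $Q(n)$ of partitions of $n$. Let $a_h(n)$ and $b_h(n)$ be the total numbers of cells of hook length $h$ in the odd and in the distinct partitions of $n$, respectively. Let $N_h\ge0$ be least such that $a_h(n)\ge b_h(n)$ for all $n>N_h$.

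### Previous results

Ballantine, Burson, Craig, Folsom and Wen [2] conjectured that $N_h$ is finite for every $h\ge2$. They proved $N_2=0$ and $N_3=7$, and conjectured the values $8,18,16,34,34,56,59$ for $4\le h\le10$.

Craig, Dawsey and Han [7] proved finiteness by finding the asymptotics of $a_h(n)$ and $b_h(n)$ for fixed $h$. They left the size of $N_h$ open. In [7, Remark 1.3] they note that their proof is not effective, that an effective version would not give the optimal value, and that $N_h$ appears to grow like $0.6h^2$.

Later work treats other partition classes or refinements for small hooks, again with $h$ fixed [4, 6, 8, 11]. I know of no earlier bound for $N_h$ as a function of $h$.

### New results

Let $y(x)=(\sqrt{1+8x}-1)/2$, so that $y(1+y)=2x$. For $\tau>0$ put $k=e^{-\tau}$ and
$$A(\tau)=\log(1+k),\qquad B(\tau)=\tfrac12\log\bigl(1+k+y(k)\bigr),\qquad B_0(\tau)=\frac{k}{(1+8k)^{3/2}}.$$
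Write $\Phi=A-B$ and $\mathcal Lf=\frac3{\pi^2}(\tau^2f''+\tau f'-f)$. Let $\xi\approx0.35321$ be the positive root of $\xi^3+2\xi^2+2\xi=1$, and set
$$\tau_*=-\log\xi,\qquad \gamma=\frac{\pi^2}{12\tau_*^2}\approx0.7594,\qquad \kappa=-\frac{B_0(\tau_*)+\mathcal L\Phi(\tau_*)}{\Phi'(\tau_*)}\approx0.950.$$

**Theorem 1.** For every $h\ge2$ we have $N_h\le7200h^2$. Moreover,
$$N_h=\gamma(h+\kappa)^2+O(1).$$

We also determine the direction of the bias below the threshold.

**Theorem 2.** There is an absolute constant $C$ with the following property. Fix $\eta>0$, and let $h$ and $m=n-h$ be sufficiently large in terms of $\eta$.

1. If $n>\gamma(h+\kappa)^2+C$, then $a_h(n)>b_h(n)$.
2. If $n<\gamma(h+\kappa)^2-C$, and either $m$ is odd or $m>(1+\eta)(\pi h)^{4/3}/3$, then $a_h(n)<b_h(n)$.
3. If $m$ is even and $m<(1-\eta)(\pi h)^{4/3}/3$, then $a_h(n)>b_h(n)$.

The two thresholds come from asymptotic formulas in which $h$ grows with $n$. Put
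$$\varepsilon_n=\frac{\pi}{\sqrt{12n+1/2}},\qquad S(n)=\sum_{j<n}Q(j).$$

**Theorem 3.** Let $\varepsilon=\varepsilon_n$. Uniformly for $\tau=h\varepsilon$ in a compact subset of $(0,\infty)$,
$$\frac{a_h(n)}{Q(n)}=\frac{A(\tau)}\varepsilon-\mathcal LA(\tau)+O(\varepsilon),\qquad
\frac{b_h(n)}{Q(n)}=\frac{B(\tau)}\varepsilon+B_0(\tau)-\mathcal LB(\tau)+O(\varepsilon).$$

**Theorem 4.** If $m=n-h\to\infty$ and $h/\sqrt m\to\infty$, then
$$a_h(n)\sim\Bigl(1+\mathbf 1_{m\text{ even}}\,\frac{\pi h}{2(3m)^{3/4}}\Bigr)S(m),\qquad b_h(n)\sim\tfrac32S(m).$$

Theorem 4 also disproves a conjecture of Qu and Zang; see Section 7. Theorem 1 reduces the conjectured values of $N_4,\dots,N_{10}$ to a finite computation, which is not carried out here.

### Method

Chen and Ji [5] studied weighted forms of Euler's theorem through *rooted partitions*. These are pairs $(\lambda,\rho)$ in which the root $\rho$ is a nonempty partition with equal parts. The *root size* is the number of parts of $\rho$, so roots of size $d$ have generating function
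$$L_d=\frac{q^d}{1-q^d}.$$
Their idea is to replace a weighted count of odd or distinct partitions by a plain count of rooted partitions. They do this when the weight is the number of parts. We do it when the weight is the number of $h$-hooks. The resulting condition on $\lambda$ concerns only how many small parts it has, and this can be analysed uniformly in $h$.

We use the standard notation $(x;q)_r$ and ${r\brack j}_q$, and put $G(q)=(-q;q)_\infty=1/(q;q^2)_\infty$.

## 2. Hooks and rooted partitions

Encode an odd partition $\lambda$ with multiplicities $m_1,m_3,\dots$ by the infinite word
$$\mathsf V^{m_1}\,\mathsf D\,\mathsf V^{m_3}\,\mathsf D\,\mathsf V^{m_5}\,\mathsf D\cdots.$$
A letter $\mathsf V$ preceded by $j$ letters $\mathsf D$ represents a part $2j+1$. Let $d_r=d_r(\lambda)$ be the number of $\mathsf D$'s among the first $r$ letters. Let $I_h(n)$ count the odd partitions of $n$ that have an $h$-hook in the first column.

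Encode a distinct partition $\mu$ by the binary word $x_1x_2\cdots$, where $x_i=1$ if $i$ is a part. Put $X_j=x_1+\dots+x_j$. For odd $h=2s-1$, let $R_h(n)$ count the pairs $(\mu,i)$ such that $|\mu|=n$ and $i,i+1,\dots,i+s-1$ are all parts of $\mu$. For even $h$, put $R_h(n)=0$.

**Proposition 5.** With $\lambda$ ranging over odd partitions and $\mu$ over distinct partitions,
$$\sum_n\bigl(a_h(n)-I_h(n)\bigr)q^n=\sum_{g\in\{h-1,h\}}\ \sum_{g/2<r\le g}L_{2r}\sum_{\lambda:\ r+d_r\le g}q^{|\lambda|},\tag{1}$$
$$\sum_n\bigl(b_h(n)-R_h(n)\bigr)q^n=\sum_{h/2\le j<h}L_{2j+1-h}\sum_{\mu:\ j+X_j\ge h}q^{|\mu|}.\tag{2}$$

For unrestricted partitions, the corresponding count is due to Bessenrodt [3] and to Bacher and Manivel [1]. The exchange of letters below is a variant of the usual rim hook addition.

*Proof of (1).* Prefix the word of $\lambda$ by $\mathsf H$ and replace each $\mathsf D$ by $\mathsf{HH}$. This gives the boundary of the Young diagram as a sequence of horizontal and vertical steps. Cells correspond to pairs consisting of an $\mathsf H$ and a later $\mathsf V$. The hook length is the distance between them.

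Cells outside the first column therefore come from factors $\mathsf Du\mathsf V$. If $u$ has $r-1$ letters, $j$ of them $\mathsf D$'s, the factor gives two hooks, of lengths $r+j$ and $r+j+1$.

Fix $0\le j<r$. Let $P$ and $P'$ be the generating functions for odd partitions with a marked factor $\mathsf Du\mathsf V$ and $\mathsf Vu\mathsf D$ of this type, respectively. Changing $\mathsf Vu\mathsf D$ into $\mathsf Du\mathsf V$ increases the size by $2(j+1)+2(r-1-j)=2r$. Hence $P=q^{2r}P'$.

Now slide a window of $r$ letters along the word. The number of $\mathsf D$'s in the window starts at $d_r$ and is eventually $r$. It rises from $j$ to $j+1$ exactly at the factors $\mathsf Vu\mathsf D$, and falls from $j+1$ to $j$ exactly at the factors $\mathsf Du\mathsf V$. Thus
$$P'-P=\sum_{d_r\le j}q^{|\lambda|},\qquad\text{so}\qquad P=L_{2r}\sum_{d_r\le j}q^{|\lambda|}.$$
Summing over $r+j\in\{h-1,h\}$ proves (1).

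*Proof of (2).* A cell with arm $j$ and leg $l$ corresponds to a factor $u'1$, where $u'$ has $j$ letters, $l$ of them ones. We need $j+l+1=h$. The case $l=j$ gives $R_h(n)$, so assume $l<j$.

First count the factors in which $u'=0u$. Changing $1u0$ into $0u1$ increases the size by $j$. The number of ones in a sliding window of $j$ letters starts at $X_j$ and is eventually $0$. As above, the generating function for these factors is $L_j\sum_{X_j>l}q^{|\mu|}$.

Next fix the position of $u'$ and all letters outside it. The total weight of all choices of $u'$, divided by the weight of those beginning with $0$, is
$$\frac{{j\brack l}_q}{q^l{j-1\brack l}_q}=\frac{1-q^j}{q^l(1-q^{j-l})}=\frac{L_{j-l}}{L_j}.$$
So cells with arm $j$ and leg $l$ have generating function $L_{j-l}\sum_{X_j>l}q^{|\mu|}$. Take $l=h-1-j$ and sum over $j$. ∎

For example, when $h=3$ and $n=7$, the two identities give $a_3(7)=2+3=5$ and $b_3(7)=2+4=6$.

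## 3. The explicit bound

**Proposition 6.** If $h\ge4$ and $n>7200h^2$, then $a_h(n)>b_h(n)$.

*Proof.* Since $Q$ is nondecreasing,
$$\sum_{i\ge1}Q(n-di)\le S(n)/d.\tag{3}$$

**Odd partitions.** In (1), keep only those $\lambda$ with at least $r$ ones. Each of the $h$ pairs $(g,r)$ then contributes
$$\sum_{i\ge1}Q(n-(2i+1)r)\ge\frac1{2r}\sum_{j\le n-3r}Q(j)\ge\frac{S(n)}{2r}-\frac32Q(n).$$
We have $\sum_{g/2<r\le g}1/r=\sum_{i\le g}(-1)^{i-1}/i$. Hence the total coefficient of $S(n)$ is
$$\log2+\frac{(-1)^h}2\int_0^1\frac{x^{h-1}(1-x)}{1+x}\,dx.$$
For $h\ge4$ this is least at $h=5$, where it equals $41/60$. Therefore
$$a_h(n)\ge0.68\,S(n)-1.5\,h\,Q(n).\tag{4}$$

**Distinct partitions.** Fix $j$ in (2) and put $l=h-1-j$. Let $f(t)$ count the nonempty partitions of $t$ into distinct parts greater than $j$. Increasing the largest part shows that $f$ is nondecreasing on $\mathbb Z$.

For $U\subseteq\{1,\dots,j\}$, the function $f(t-\sum U)$ is decreasing in $U$, while $\mathbf 1_{|U|>l}$ is increasing. By Harris's correlation inequality, at most
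$$\mathbb P\bigl(\mathrm{Bin}(j,\tfrac12)>l\bigr)\,Q(t)$$
distinct partitions of $t$ have both $X_j>l$ and a part greater than $j$. Partitions with no such part contribute at most $\sum_{j<h}2^j<2^h$ to a coefficient of (2). By (3),
$$b_h(n)-R_h(n)\le\beta_hS(n)+2^h,\qquad \beta_h=\sum_{\substack{j+l=h-1\\0\le l<j}}\frac{\mathbb P(\mathrm{Bin}(j,\frac12)>l)}{j-l}.$$

The summand equals $\binom jl\int_0^{1/2}x^l(1-x)^{j-l-1}dx$. Also
$$\sum_{j+l=h-1}\binom jlx^l(1-x)^{j-l}=\frac{1-(-x)^h}{1+x},$$
because both sides satisfy $u_h=(1-x)u_{h-1}+xu_{h-2}$ with $u_0=0$ and $u_1=1$. Thus
$$\beta_h\le\int_0^{1/2}\frac{1-(-x)^h}{1-x^2}\,dx.$$
Since $\frac12\log3<0.55$, this is less than $0.56$ when $h$ is even or $h\ge7$. Directly, $\beta_5=31/64$.

Now let $h=2s-1$ and $W=\{i,\dots,i+s-1\}$. Suppose $\mu\vdash n$ contains $W$ and a larger part. Given $U\subsetneq W$, replace $W$ by $U$ and add $\sum W-\sum U-i\ge0$ to the largest part. This maps the pairs $(\mu,U)$ injectively to distinct partitions of $n-i$. Each $\mu$ has at most one such run $W$ with no larger part. Hence
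$$R_h(n)\le\frac{S(n)}{2^s-1}+Q(n).$$

Both $\frac{31}{64}+\frac17$ and $0.56+\frac1{15}$ are less than $0.63$. Also $2^h\le Q(n)$, since each subset of $\{1,\dots,h\}$ can be completed to a partition of $n$ by one larger part. Therefore
$$b_h(n)\le0.63\,S(n)+2Q(n).\tag{5}$$

**Comparing $S$ with $Q$.** A distinct partition of $n$ with $\ell$ parts has $\ell\le\ell_0:=\sqrt{2n}-\frac13$. With $\mu_{\ell+1}=0$, it satisfies
$$n=\sum_{i\le\ell}i(\mu_i-\mu_{i+1}-1)+\frac{\ell(\ell+1)}2.$$
Subtract any $t$ with $1\le t<\mu_i-\mu_{i+1}$ from each of the first $i$ parts. By (3), this shows that the sum of $\mu_i-\mu_{i+1}-1$ over all $\mu\vdash n$ with $\ell\ge i$ is at most $S(n)/i$. Deleting a part shows that the sum of $\ell$ over all $\mu\vdash n$ is at most $S(n)$. Hence
$$nQ(n)\le\Bigl(\ell_0+\frac{\ell_0+1}2\Bigr)S(n),\qquad\text{that is,}\qquad S(n)\ge\frac{\sqrt{2n}}3Q(n).$$
For $n>7200h^2$ this gives $S(n)>40hQ(n)$. By (4) and (5),
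$$a_h(n)-b_h(n)\ge0.05\,S(n)-2hQ(n)>0.\qquad∎$$

## 4. Extracting coefficients

Put $\varepsilon=\varepsilon_n$ and $\Lambda=\pi^2/12$. Write
$$q=e^{-z},\qquad z=\varepsilon+it,\qquad |t|\le\pi,\qquad v=t/\varepsilon^{3/2}.$$
The letter $c$ denotes positive constants. We use the classical estimates
$$G(e^{-z})=2^{-1/2}e^{\Lambda/z+z/24}\bigl(1+O(e^{-c/\varepsilon})\bigr)\quad(|t|\le\varepsilon),\qquad
Q(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}n^{3/4}}.\tag{6}$$
In particular, $Q(n)\asymp\varepsilon^{3/2}e^{n\varepsilon}G(e^{-\varepsilon})$.

For a function $Z$ on odd partitions, or on distinct partitions, put
$$\mathbb E_zZ=G(q)^{-1}\sum_\lambda Z(\lambda)q^{|\lambda|}.$$
For $z=\varepsilon$ this is expectation under a probability measure $\mathbb P_\varepsilon$ with independent multiplicities, as in Fristedt [10]. We allow $Z$ to depend on $q$. In $\mathbb E_\varepsilon|Z|$, that complex value of $q$ is held fixed inside $Z$.

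Fix $T\ge1$. Call $Z$ *local* if it depends on the partition only through the multiplicities of parts at most $T/\varepsilon$.

**Lemma 7.** For local $Z$,
$$|G(q)\,\mathbb E_zZ|\le G(e^{-\varepsilon})\,e^{-c\min(v^2,1/\varepsilon)}\,\mathbb E_\varepsilon|Z|.\tag{7}$$
Consequently, the proportion of partitions of $n$ lying in a local event $\mathcal E$ is $O(\mathbb P_\varepsilon(\mathcal E))$.

*Proof.* Let $\mathcal J$ consist of the $K\asymp1/\varepsilon$ integers of one parity in $(T/\varepsilon,(T+1)/\varepsilon]$. Let $\theta=\operatorname{dist}(t,\pi\mathbb Z)$. Then
$$\sum_{j\in\mathcal J}(1-\cos jt)\gg\min(\theta^2/\varepsilon^3,1/\varepsilon).\tag{8}$$
Indeed, if $\theta\le\varepsilon/(T+1)$, each term is $\gg j^2\theta^2$. Otherwise $|\sum\cos jt|\le|\sin K\theta/\sin\theta|\le(1-c)K$. For the odd class we may replace $\theta$ by $|t|$, because each term is at least $1$ when $t$ is within $\varepsilon/(T+1)$ of $\pm\pi$.

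The series $G(q)\mathbb E_zZ$ is a sum over the small parts times a product over the large parts. For $j\in\mathcal J$, the modulus of the factor $1+q^j$ or $(1-q^j)^{-1}$ is at most $e^{-c(1-\cos jt)}$ times its value at $|q|$. So (8) for the odd class gives (7). The last assertion follows from Cauchy's formula. ∎

Call $|v|\le\varepsilon^{-1/10}$ the *major arc*. Write $F(z)=O_*(\sigma)$ if, on this arc,
$$|G(q)F(z)|\ll\sigma\,G(e^{-\varepsilon})e^{-cv^2}.$$
We repeatedly use the following consequence of (7):
$$Z\text{ local and }\ \mathbb E_\varepsilon|Z|\ll\sigma(1+|v|)^{O(1)}\quad\Longrightarrow\quad\mathbb E_zZ=O_*(\sigma).\tag{9}$$
In particular, any term that is $O(\sigma)$ is $O_*(\sigma)$.

**Lemma 8.** Let $\tau=h\varepsilon$ lie in a compact subset of $(0,\infty)$, and let $f,f_0$ be holomorphic near that set. Suppose that $Z$ is local, analytic for $|q|<1$, and bounded by $\varepsilon^{-O(1)}$ on $|q|=e^{-\varepsilon}$. If
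$$\mathbb E_zZ=f(hz)/z+f_0(hz)+O_*(\varepsilon),$$
then
$$[q^n]\,G(q)\mathbb E_zZ=Q(n)\bigl(f(\tau)/\varepsilon+f_0(\tau)-\mathcal Lf(\tau)+O(\varepsilon)\bigr).$$

*Proof.* Apply Cauchy's formula. By (7), the complement of the major arc is negligible, both for this coefficient and for $Q(n)$. The $O_*(\varepsilon)$ term contributes $O(\varepsilon Q(n))$.

Write $z=\varepsilon(1+w)$, so that $w=iv\sqrt\varepsilon$. We have $n+1/24=\Lambda/\varepsilon^2$. By (6), up to a negligible error, $e^{nz}G(q)$ is a constant multiple of
$$e^{-\Lambda v^2/(1+w)}=e^{-\Lambda v^2}\Bigl(1+i\Lambda v^3\sqrt\varepsilon+\varepsilon P(v)+O\bigl(\varepsilon^{3/2}(1+|v|)^9\bigr)\Bigr),$$
where $P$ is an even polynomial. The normalized moments of this weight are
$$\langle w\rangle=-\frac{3\varepsilon}{4\Lambda}+O(\varepsilon^2),\qquad \langle w^2\rangle=-\frac\varepsilon{2\Lambda}+O(\varepsilon^2),\qquad \langle w^3\rangle=O(\varepsilon^2).$$
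A remainder $O(|w|^4)$ contributes $O(\varepsilon^2)$. Now insert the expansion
$$\frac{f(\tau(1+w))}{1+w}=f+(\tau f'-f)w+\bigl(\tfrac12\tau^2f''-\tau f'+f\bigr)w^2+\cdots$$
and use $\langle f_0(hz)\rangle=f_0(\tau)+O(\varepsilon)$. ∎

## 5. Proof of Theorem 3

In this section $h\asymp1/\varepsilon$ and $z$ lies on the major arc. We write $k=q^h$ and $y=y(k)$, and choose $T\ge2h\varepsilon$. The exact identities below are proved probabilistically for real $q\in(0,1)$. They extend to complex $q$ because both sides are rational functions.

### 5.1. Odd partitions

By (1), $\sum_na_h(n)q^n=G(q)\mathbb E_zZ$, where $Z$ is the local function
$$Z=\mathbf 1_{\{h\text{-hook in the first column}\}}+\sum_{g\in\{h-1,h\}}\ \sum_{g/2<r\le g}L_{2r}\mathbf 1_{r+d_r\le g}.$$

For real $q$, the sequence $d_r$ is a Markov chain. It moves from $d$ to $d+1$ with probability $1-q^{2d+1}$, and otherwise stays at $d$. Under $\mathbb P_\varepsilon$ this probability is at most $\varepsilon(2d+1)$. Hence
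$$\mathbb E_\varepsilon(1+d_{r+1})^3\le(1+O(\varepsilon))\,\mathbb E_\varepsilon(1+d_r)^3,\qquad\text{so}\qquad\mathbb E_\varepsilon(1+d_h)^3=O(1).$$
One step of the chain multiplies the expectation of $q^{-2d_r-1}-1$ by $q^{-2}$. Thus $\mathbb E_z(q^{-2d_h-1}-1)=k^{-2}(q^{-1}-1)$. Expanding the exponentials and using (9) gives
$$2\,\mathbb E_zd_h=k^{-2}-1+O_*(\varepsilon).\tag{10}$$

Let $\mathcal B$ be the event that a $\mathsf D$ occurs at an index in $[h-1-d_h,h]$. If $i$ is the last such index, then $d_h=d_{i-1}+1$. Therefore
$$\mathbb E_\varepsilon\bigl[(1+d_h)\mathbf 1_{\mathcal B}\bigr]\le\varepsilon\sum_{i\le h}\mathbb E_\varepsilon\bigl[(2+d_{i-1})(2d_{i-1}+1)\mathbf 1_{h-i\le d_{i-1}+2}\bigr]\ll\varepsilon\,\mathbb E_\varepsilon(1+d_h)^3\ll\varepsilon.$$

Outside $\mathcal B$, the letter at index $h-d_h$ is a $\mathsf V$ that gives an $h$-hook in the first column. Moreover, for each $g$, the condition $r+d_r\le g$ fails exactly for $g-d_h<r\le g$. These $r$ all exceed $g/2$, since $d_r\le r$. On $\mathcal B$, the condition fails for at most $d_h$ values of $r$.

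For $r\ge h/2$, the $j$th derivative of $L_{2r}$ with respect to $r$ is $O(\varepsilon^j)$. It follows that
$$Z=\sum_g\sum_{g/2<r\le g}L_{2r}+1-2d_hL_{2h}+O\bigl(\varepsilon(1+d_h)^2+(1+d_h)\mathbf 1_{\mathcal B}\bigr).$$
Since $L_{2h}=1/(k^{-2}-1)$, equation (10) gives $\mathbb E_z(1-2d_hL_{2h})=O_*(\varepsilon)$.

The double sum counts each integer strictly between $h/2$ and $h$ twice, and each integer endpoint once. By the midpoint and trapezoid rules, it equals
$$2\int_{h/2}^hL_{2r}\,dr+O(\varepsilon)=\frac{\log(1+k)}z+O(\varepsilon).$$
So $\mathbb E_zZ=A(hz)/z+O_*(\varepsilon)$, and Lemma 8 gives the formula for $a_h(n)$.

### 5.2. Distinct partitions

A run of $s$ parts starting at $i$ has $\mathbb P_\varepsilon$-probability at most $e^{-i\varepsilon}2^{1-s}$. Hence
$$R_h(n)\ll e^{n\varepsilon}G(e^{-\varepsilon})\,\varepsilon^{-1}2^{-h/2}\ll\varepsilon Q(n).$$

Let $K=\lceil\log^2\varepsilon\rceil$. For $h-K\le g\le h$, define
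$$J_g=\min\{j:j+X_j\ge g\},\qquad \delta_g=J_g+X_{J_g}-g\in\{0,1\},$$
$$Y_g=q^{J_g},\qquad M_g=\tfrac12q^{-X_{J_g}}(1+Y_g),\qquad y_g=y(q^g).$$
We omit the subscript when $g=h$. By (2), it remains to evaluate $\mathbb E_zZ$ for
$$Z=\sum_{j=J}^{h-1}L_{2j+1-h}.$$
The definitions give $M_g=O(1)$ and
$$\tfrac12Y_g(1+Y_g)=q^{g+\delta_g}M_g,\qquad q^g(M_g-1)=\tfrac12(Y_g-y_g)(1+Y_g+y_g)+O(\varepsilon).\tag{11}$$

**Step 1: concentration.** The function $j+\mathbb E_\varepsilon X_j$ has increments at least $1$ and equals
$$-\varepsilon^{-1}\log\bigl(e^{-j\varepsilon}(1+e^{-j\varepsilon})/2\bigr)+O(1).$$
Define $j_0$ by $e^{-j_0\varepsilon}=y(e^{-g\varepsilon})$. Hoeffding's inequality gives $\mathbb P_\varepsilon(|J_g-j_0|>x)\ll e^{-c\varepsilon x^2}$. Since $h|t|\ll\sqrt\varepsilon\,|v|$, for each fixed $r$ we obtain
$$\mathbb E_\varepsilon\bigl(|Y_g-y_g|+|M_g-1|\bigr)^r\ll\varepsilon^{r/2}(1+|v|)^r.\tag{12}$$

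**Step 2: moments of $M$.** We have $\mathbb E_zq^{-rx_j}=(1+q^{j-r})/(1+q^j)$. So for real $q$, the sequence $q^{-rX_j}(-q^{j-r+1};q)_r$ is a martingale in $j$. Stopping it at the bounded time $J_g$ gives
$$\mathbb E_z\Bigl[M_g^r\prod_{i=0}^{r-1}\frac{2(1+Y_gq^{-i})}{(1+Y_g)(1+q^{-i})}\Bigr]=1.\tag{13}$$

The case $r=1$ says that $\mathbb E_zM_g=1$. With (11) and (12), it yields $\mathbb E_z(Y_g-y_g)=O_*(\varepsilon)$.

Both $Y_g$ and $y_g$ lie in the convex sector $|Y|\le1$, $|\arg Y|\le1/10$. If $\chi$ is holomorphic there, Taylor's formula gives
$$\mathbb E_z\chi(Y_g)=\chi(y_g)+O_*\bigl(\varepsilon\sup(|\chi'|+|\chi''|)\bigr).\tag{14}$$

Put $\nu(Y)=\frac{1-Y}{2(1+Y)}$. For $g=h$, the product in (13) is $1-\binom r2z\nu(Y)+O(\varepsilon^2)$. Also $M=Y(1+Y)/(2k)+O(\varepsilon)$. So (14) gives
$$\mathbb E_zM^r=1+\binom r2z\nu(y)+O_*(\varepsilon^2).$$
Taking $r\le3$, we obtain
$$\mathbb E_z(M-1)=0,\qquad\mathbb E_z(M-1)^2=z\nu(y)+O_*(\varepsilon^2),\qquad\mathbb E_z(M-1)^3=O_*(\varepsilon^2).\tag{15}$$

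**Step 3: the overshoot $\delta$.** We have $\delta_g=1$ exactly when $\delta_{g-1}=0$ and $J_{g-1}+1$ is a part. In that case $J_g=J_{g-1}+1$. For $r\in\{0,1\}$ put
$$\chi_i(Y)=(Yq^i)^r\prod_{s=1}^i\frac{Yq^s}{1+Yq^s}.$$
Then
$$\mathbb E_z[\delta_g\chi_i(Y_g)]=\mathbb E_z[(1-\delta_{g-1})\chi_{i+1}(Y_{g-1})].$$
For $i\le K$, the function $\chi_i$ and its first two derivatives are $O((2/3)^i)$ on the sector. Iterating $K$ times gives
$$\mathbb E_z[\delta Y^r]=\sum_{i=1}^K(-1)^{i-1}\mathbb E_z\chi_i(Y_{h-i})+O_*(\varepsilon).$$
By (14), the $i$th expectation is $y^r\bigl(\frac y{1+y}\bigr)^i+O_*(\varepsilon i(2/3)^i)$. Summing the series,
$$\mathbb E_z\delta=\frac y{1+2y}+O_*(\varepsilon),\qquad\mathbb E_z[\delta(Y-y)]=O_*(\varepsilon).\tag{16}$$

**Step 4: evaluation.** For $0<x<1$ we have $y(x)^2<x$. So by Step 1, outside an event of probability $O(e^{-c/\varepsilon})$, we have $2J-h\gg h$, and $M$ lies in a small fixed disc about $1$. The exceptional event is negligible by (9). Off it, the midpoint rule and (11) give
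$$Z=\frac1{2z}\log\frac{1-k}{1-Y^2/k}+O(\varepsilon)=\frac{\varphi(kq^\delta M)}z+O(\varepsilon),
\qquad\text{where}\quad \varphi(x)=\frac12\log\frac{1-k}{1-y(x)^2/k}.$$
Hence
$$Z=\varphi(kM)/z-\delta\,kM\varphi'(kM)+O(\varepsilon).$$

Expand $\varphi(kM)$ to third order in $M-1$. Using (11), expand $kM\varphi'(kM)$ to first order in $Y-y$. By (12), the remainders contribute $O_*(\varepsilon)$ to $\mathbb E_zZ$. Now (15) and (16) give
$$\mathbb E_zZ=\frac{\varphi(k)}z+\frac12k^2\varphi''(k)\nu(y)-\frac{ky\,\varphi'(k)}{1+2y}+O_*(\varepsilon).$$
From $2k=y(1+y)$ we compute
$$\varphi(k)=\tfrac12\log(1+k+y),\qquad\varphi'(k)=\frac4{(1-y)(1+2y)},$$
$$\frac{\varphi''(k)}{\varphi'(k)}=\frac2{1+2y}\Bigl(\frac1{y(1+2y)}+\frac4{1-y}\Bigr),\qquad k\nu(y)=\frac{y(1-y)}4.$$
The two middle terms therefore add up to $k/(1+2y)^3=k/(1+8k)^{3/2}$. So
$$\mathbb E_zZ=B(hz)/z+B_0(hz)+O_*(\varepsilon),$$
and Lemma 8 completes the proof. ∎

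## 6. Proof of Theorem 4

Now put $\varepsilon=\varepsilon_m$, so that $\varepsilon\to0$ and $h\varepsilon\to\infty$. By (6),
$$Q(m-j)\sim Q(m)e^{-j\varepsilon}\quad(j=O(1/\varepsilon)),\qquad Q(m-j)\ll Q(m)e^{-j\varepsilon/2}\quad(j\ge0).\tag{17}$$
Hence $S(m)\sim Q(m)/\varepsilon$. Let $p$ be the partition function, with $p(m/2)=0$ for odd $m$. The Hardy–Ramanujan formula $p(j)\sim e^{\pi\sqrt{2j/3}}/(4\sqrt3\,j)$ gives
$$p(m/2)\sim\pi(3m)^{-3/4}S(m)\qquad(m\text{ even}).\tag{18}$$

### Distinct partitions

Put $s=h-j$ in (2). The coefficient of $q^n$ counts partitions $\mu$ of $n-i(h+1-2s)$, for $i\ge1$, with $X_{h-s}\ge s$. Such a partition exists only if $s(s+1)/2\le m-1+2s$. This forces $s=O(1/\varepsilon)=o(h)$. The same inequality with $s=(h+1)/2$ shows that $R_h(n)=0$ eventually. By (17), the terms with $i\ge2$ total $o(S(m))$.

For $i=1$, the size of $\mu$ is $m+O(1/\varepsilon)$. Fix $T$. Chebyshev's inequality and Lemma 7 show that, for all but a proportion $o(1)$ of these partitions,
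$$\varepsilon X_{\lfloor T/\varepsilon\rfloor}=\log\frac2{1+e^{-T}}+o(1).$$
Deleting a part and using (17) shows that the mean number of parts above $T/\varepsilon$ is $O(e^{-T/2}/\varepsilon)$. Letting $T\to\infty$, we see that $\varepsilon X_{h-s}\to\log2$ in probability. Therefore
$$b_h(n)\sim Q(m)\sum_{1\le s\le(\log2)/\varepsilon}e^{2s\varepsilon}\sim\tfrac32S(m).$$

### Odd partitions, outside the first column

Put $2r=g+j$ in (1), so that $j\ge1$ and $j\equiv g\pmod 2$. By (17), the terms $q^{2ri}$ of $L_{2r}$ with $i\ge2$ again total $o(S(m))$.

For $i=1$, the partition $\lambda$ has size $m-j+h-g$. The condition $r+d_r\le g$ says that $\lambda$ has at least $j$ parts of size at most $g-j+1$.

Under $\mathbb P_\varepsilon$, the number of parts at most $1/\varepsilon$ has mean $\gg\varepsilon^{-1}\log(1/\varepsilon)$ and variance $O(\varepsilon^{-2})$. By Chebyshev's inequality and Lemma 7, the condition holds for a proportion $1-o(1)$ of the partitions, uniformly for $j\le T/\varepsilon$ with $T$ fixed. By (17), larger $j$ contribute $O(e^{-T/2}S(m))$. Each value of $g$ thus contributes $(1+o(1))Q(m)/(2\varepsilon)$, and
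$$a_h(n)-I_h(n)\sim S(m).\tag{19}$$

### The first column

An $h$-hook in the first column corresponds to a prefix $u\mathsf V$ in which $u$ has $j$ letters $\mathsf D$ and $l=h-1-2j$ letters $\mathsf V$. As in [7, Theorem 2.1], this gives
$$I_h(n)=\sum_{0\le j\le(h-1)/2}[q^m]\ \frac{{j+l\brack j}_{q^2}}{(q^{2j+1};q^2)_\infty}.$$
Put $\Omega=\varepsilon^{-5/4}$ and split the sum at $j=\Omega$.

For $j<\Omega$, bound the summand by the coefficient of $q^m$ in
$$\frac1{(q^2;q^2)_j\,(q^{2j+1};q^2)_\infty}.$$
This product contains the factors $(1-q^i)^{-1}$ either for all even $i\in(1/\varepsilon,2/\varepsilon]$ or for all odd $i\in(2/\varepsilon,3/\varepsilon]$. By (8) and Cauchy's formula, the coefficient is $O(Q(m)\omega_j)$, where
$$\omega_j=\prod_{i=1}^j\frac{1-e^{-(2i-1)\varepsilon}}{1-e^{-2i\varepsilon}}.$$
The function $1-e^{-x}$ is log-concave, so
$$\omega_j^2\le\frac{1-e^{-\varepsilon}}{1-e^{-(2j+1)\varepsilon}}\ll\frac1{j+1}+\varepsilon.$$
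These terms therefore total $O(\varepsilon^{-3/4}Q(m))=o(S(m))$.

For $j\ge\Omega$, replace the denominator by $1$. At $q=e^{-\varepsilon}$ the Gaussian coefficient is at most $1/(q^2;q^2)_\infty\le G(q)$. So the total error is
$$\ll e^{m\varepsilon}G(e^{-\varepsilon})\sum_{j\ge\Omega}\varepsilon^{-1}e^{-2j\varepsilon}=o(Q(m)).$$

What remains counts partitions of $m/2$ inside a $j\times l$ box. By Erdős and Lehner [9], almost all partitions of $m/2$ have length and largest part $O(\sqrt m\log m)=o(\Omega)$. The count is thus $(1-o(1))p(m/2)$ when $j,l\ge\Omega$. There are $O(\Omega)$ other values of $j$, and $\Omega\,p(m/2)=o(S(m))$ by (18). Hence
$$I_h(n)=(1+o(1))\,\tfrac h2\,p(m/2)+o(S(m)).$$
Together with (18) and (19), this proves the theorem. ∎

## 7. The thresholds

*Proof of Theorems 1 and 2.* The bound $N_h\le7200h^2$ is Proposition 6 for $h\ge4$. For $h=2,3$ it follows from $N_2=0$ and $N_3=7$.

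With $k=e^{-\tau}$ and $y=y(k)$, the function $\Phi$ has the sign of $(1+k)^2-(1+k+y)=k+k^2-y$. We have
$$(k+k^2-y)(1+k+k^2+y)=k(k^3+2k^2+2k-1).$$
So $\Phi$ is positive for $\tau<\tau_*$, negative for $\tau>\tau_*$, and has a simple zero at $\tau_*$.

Fix $T\ge2$, and suppose $h^2/T^2\le n\le7200h^2$. With $\varepsilon=\varepsilon_n$ and $\tau=h\varepsilon$, Theorem 3 gives
$$\frac{\varepsilon\,(a_h(n)-b_h(n))}{Q(n)}=\Phi(\tau)-\varepsilon\bigl(B_0(\tau)+\mathcal L\Phi(\tau)\bigr)+O(\varepsilon^2).\tag{20}$$
Outside a small fixed neighbourhood of $\tau_*$, this has the sign of $\Phi(\tau)$ for large $h$.

Inside that neighbourhood the implied constant is absolute. The main term of (20), as a function of $\tau$, has derivative at most $-c$ there. By the definition of $\kappa$, it is $O(\varepsilon^2)$ at $\tau=\tau_*-\kappa\varepsilon$. So (20) has the sign of
$$\tau_*-(h+\kappa)\varepsilon=\tau_*\left(1-\sqrt{\frac{\gamma(h+\kappa)^2}{n+1/24}}\right)$$
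whenever this quantity exceeds a suitable constant multiple of $\varepsilon^2$ in absolute value.

Since $\varepsilon^2\asymp1/n$, there is an absolute $C$ such that $a_h(n)-b_h(n)$ has the sign of $n-\gamma(h+\kappa)^2$ whenever $|n-\gamma(h+\kappa)^2|>C$ and $h$ is large. With Proposition 6, this proves Theorem 1 and part 1 of Theorem 2. It also proves part 2 for $n\ge h^2/T^2$.

If $n<h^2/T^2$, then $h>T\sqrt m$. Choose $T$ and the lower bound for $m$ large in terms of $\eta$, and apply Theorem 4. For odd $m$, the ratio $a_h(n)/b_h(n)$ is close to $2/3$. For even $m$, the ratio of the main terms exceeds $1$ exactly when $\pi h>(3m)^{3/4}$. It is bounded away from $1$ in the ranges of parts 2 and 3. For large $h$, the range of part 3 lies within $n<h^2/T^2$. This proves the remaining assertions. ∎

### A conjecture of Qu and Zang

Qu and Zang [12, Conjecture 1.7] conjectured that $a_h(n)\ge a_{h+1}(n)$ for all even $h\ge8$ and all $n\ne h+1$. This was the remaining case of a conjecture of Singh and Barman [13].

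**Corollary 9.** Fix $C>0$. For all sufficiently large even $h$ and all sufficiently large odd $m\le Ch^{4/3}$,
$$a_h(h+m)<a_{h+1}(h+m).$$

*Proof.* By Theorem 4 and $S(m-1)\sim S(m)$, the right side divided by the left is asymptotic to $1+\pi h/(2(3m)^{3/4})$. This exceeds $1$ by at least a positive constant. ∎

The conjecture already fails at $h=10$, $n=13$. This case lies in the range reported as checked in [12], so we list the hooks. Among the odd partitions of $13$, a $10$-hook occurs only in
$$(13),\quad(11,1^2),\quad(3^2,1^7),\quad(3,1^{10}),\quad(1^{13}),$$
and an $11$-hook occurs only in
$$(13),\quad(9,3,1),\quad(7,3,1^3),\quad(5,3,1^5),\quad(3^2,1^7),\quad(1^{13}).$$
Each listed partition has exactly one such hook, so $a_{10}(13)=5<6=a_{11}(13)$.
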